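\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF THE CLASSIFICATION OF TIGHTLY ATTACHED
HALF-ARC-TRANSITIVE GRAPHS OF VALENCY $4$ AND EVEN RADIUS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\hrule
\begin{abstract}
The tightly attached half-arc-transitive graphs of valency $4$ and even radius were classified by
\v Sparl, by means of an enumeration of their $8$-cycles and separate arguments for graphs with
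$4$, $6$, $8$ and more than $8$ alternating cycles. We give a short proof which needs no such
enumeration. A local argument shows that the graphs in question are not $2$-arc-transitive.
Any unexpected automorphism may then be assumed to preserve a $2$-colouring of the edges, and the
images of a single family of $8$-cycles determine the parameters. The exceptional graphs turn out
to owe their arc-transitivity to the collineations of the Fano plane.
\end{abstract}
\hrule

\section{Introductory remarks}

All graphs in this paper are finite, simple and connected. Permutations act on the right, and
$g^h=h^{-1}gh$. We write $\ZZ_n$ for the ring of integers modulo $n$ and $\ZZ_n^*$ for its group
of units.

A graph $X$ is {\em half-arc-transitive} if $\Aut X$ is transitive on vertices and on edges, but
not on arcs. Either of the two orbits on arcs is then an orientation of $X$ preserved by $\Aut X$.
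Suppose that $X$ has valency $4$. A cycle is {\em alternating} if each of its vertices is the head
of both, or the tail of both, of its two edges on the cycle. Maru\v si\v c
\cite[Proposition~2.4]{M98} showed that the alternating cycles partition the edge set and have a
common length $2n$. The number $n$ is the {\em radius} of $X$, and $X$ is {\em tightly attached}
if two distinct alternating cycles which meet have exactly $n$ vertices in common.

The tightly attached graphs of odd radius were classified in \cite{M98}. For even radius,
Maru\v si\v c and Praeger \cite{MP99} and Wilson \cite{W04} described a family of graphs containing
all the examples. The hard part is to decide which members of this family are arc-transitive.
This was done by \v Sparl \cite{S08}, who proved the following theorem. The graphs
$\X_e(m,n;r,t)$ are defined in Section~\ref{sec:graphs}.

\begin{theorem}[\v Sparl]\label{the:main}
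Let $n$ be even. The tightly attached half-arc-transitive graphs of valency $4$ and radius $n$
are, up to isomorphism, exactly the graphs $\X_e(m,n;r,t)$ for which $m\ge4$ is even,
$r\in\ZZ_n^*$ and $t\in\ZZ_n$ satisfy
\begin{equation}\label{eq:par}
 r^m=1,\qquad t(r-1)=0,\qquad 1+r+\cdots+r^{m-1}+2t=0,
\end{equation}
and neither of the following holds:
\begin{itemize}
\item[(i)] $r^2=\pm1$;
\item[(ii)] $m=6$, $n=14n_1$ with $7\nmid n_1$, exactly one $r'\in\{r,-r,r^{-1},-r^{-1}\}$ is a
root of $2-x-x^2$, and
\[ r'\equiv5\pmod 7,\qquad 7(r'-1)=0,\qquad t'\equiv0\pmod 7,\qquad 2+r'+t'=0,\]
where $t'=t$ if $r'\in\{r,r^{-1}\}$ and $t'=t+r+r^3+r^5$ otherwise.
\end{itemize}
\end{theorem}

The proof in \cite{S08} follows the method of \cite{M98}. It lists the possible $8$-cycles, counts
those through each kind of $2$-path, treats $m>8$, $m=8$, $m=6$ and $m=4$ in turn, and verifies
the extra automorphism in case (ii) from tables. We are not aware of another proof; later work
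such as \cite{RS19} quotes the classification.

Our aim is to give a much shorter one. The four edges at a vertex can be split into two pairs in
three ways, and we ask how the vertex stabilizer permutes these three pairings. If $r^2\ne\pm1$,
it cannot permute them transitively. The reason is that the symmetry required at an edge is
incompatible with the rigidity of an alternating cycle. So one pairing is invariant. This yields
either half-arc-transitivity or an invariant $2$-colouring of the edges, and in the latter case
only three closed walks need to be computed.

Several ingredients are due to others. The normal form and the isomorphisms in
Section~\ref{sec:graphs} come from \cite{MP99,W04,S08}. Anchors, glides, zigzags and generic
$8$-cycles, and the idea of examining the images of these cycles, come from \cite{M98,S08}.
Lemma~\ref{le:kernel} could be read off from the known vertex stabilizers of $2$-arc-transitive
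graphs of valency $4$ (see \cite{G73,P09}); its proof uses the standard method of that subject.
The graph on $21$ vertices behind Lemma~\ref{le:fano} is known for its unexpected colour-preserving
automorphisms \cite[Example~2.3]{HKMM16}, and the Heawood graph is used for a similar purpose in
\cite{MMV17}. All of the ingredients we use are proved below. We quote only the fact about
alternating cycles stated above and the three textbook facts in Proposition~\ref{pro:facts}.

Section~\ref{sec:graphs} introduces the graphs and Section~\ref{sec:prelim} the three pairings.
Section~\ref{sec:2at} excludes $2$-arc-transitivity, Section~\ref{sec:colour} deals with the
invariant colouring, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{the:main}.

\section{The even radius graphs}\label{sec:graphs}

Let $m\ge3$ and $n\ge3$. We call an oriented graph {\em layered} if its vertex set is partitioned
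into {\em layers} $X_i$, $i\in\ZZ_m$, of size $n$, and its edge set into cycles $C_i$ of length
$2n$, where the edges of $C_i$ are directed from $X_i$ to $X_{i+1}$. The $C_i$ are then its
alternating cycles.

\begin{lemma}\label{le:layered}
Let $G$ be an edge-transitive group of orientation-preserving automorphisms of a layered graph.
Then $G$ is regular on edges and contains every orientation-preserving automorphism. The kernel
$K$ of its action on the layers is dihedral of order $2n$, and acts faithfully on each $C_i$ as
the group of all symmetries of $C_i$ preserving $X_i$.
\end{lemma}

\begin{proof}
An orientation-preserving automorphism fixing an edge of $C_i$ fixes $C_i$ pointwise. It therefore
fixes $X_{i+1}$ pointwise, hence also $C_{i+1}$ since $n\ge3$, and by induction it is trivial.
This proves the first assertion. As $G$ permutes the layers cyclically, the stabilizer of $C_i$ in
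$G$ is $K$. So $K$ is regular on the $2n$ edges of $C_i$, and the rest follows.
\end{proof}

Thus $K$ has a unique cyclic subgroup of order $n$, which is regular on every layer. Its other $n$
elements, the {\em reflections}, each fix two antipodal vertices of every $C_i$. The stabilizer
$G_v$ of a vertex is generated by a reflection $\tau_v$, which swaps the two out-neighbours of $v$
and also the two in-neighbours. If $u$ and $v$ are adjacent, then $K=\la\tau_u,\tau_v\ra$.

We call $(m,n;r,t)$ {\em admissible} if $m,n\ge4$ are even and $r\in\ZZ_n^*$, $t\in\ZZ_n$ satisfy
\eqref{eq:par}. The graph $\X_e(m,n;r,t)$ then has the $mn$ vertices $u_i^j$, where $i\in\ZZ$,
$j\in\ZZ_n$ and $u_{i+m}^j$ is identified with $u_i^{j+t}$. Its edges, which we orient and colour,
are
\[ u_i^j\to u_{i+1}^{j}\quad\mbox{(colour $a$)},\qquad\qquad
   u_i^j\to u_{i+1}^{j+r^i}\quad\mbox{(colour $b$)}. \]
Restricting to $0\le i<m$ gives the definition in \cite{S08}. (The definition makes sense for $n=2$
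too, but then (i) holds.) The graph is layered, with $X_i=\{u_i^j\mid j\in\ZZ_n\}$. Define $c_i$ by
$c_0=0$ and $c_{i+1}=c_i+r^i$ for all $i\in\ZZ$, and put
\[ u_i^j\rho=u_i^{j+1},\qquad u_i^j\sigma=u_{i+1}^{rj},\qquad u_i^j\tau=u_i^{c_i-j}. \]
These maps are well defined because $rt=t$ and $c_{i+m}=c_i-2t$, and they are
orientation-preserving automorphisms. The group $\la\rho,\sigma\ra$ is vertex-transitive and
preserves both colours, while $\tau$ swaps the colours. So $H=\la\rho,\sigma,\tau\ra$ is vertex- and
edge-transitive. By Lemma~\ref{le:layered} it is the group of all orientation-preserving
automorphisms, and its kernel on the layers is $K=\la\rho,\tau\ra$.

\begin{proposition}\label{pro:form}
Let $X$ be a tightly attached half-arc-transitive graph of valency $4$ and even radius $n$. Then
$X\cong\X_e(m,n;r,t)$ for some admissible $(m,n;r,t)$.
\end{proposition}

\begin{proof}
Let $G=\Aut X$. Let a vertex be a head on the alternating cycle $C$ and a tail on the alternating
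cycle $C'$. For each $x\in C\cap C'$ the group $G_x$ preserves both cycles, and by
edge-transitivity it contains an element reflecting $C$ in $x$. Thus $C\cap C'$ is symmetric about
each of its points, and so is evenly spaced along $C$. Having $n$ elements, it is the set of all
heads of $C$. Likewise it is the set of all tails of $C'$. By connectedness the alternating cycles
can therefore be listed as $C_i$, $i\in\ZZ_m$, so that the heads of $C_{i-1}$ are the tails of
$C_i$. Here $m\ge3$, since two cycles share only $n$ vertices. If $n=2$, then $X$ is the
lexicographic product of a cycle with two isolated vertices, which is arc-transitive. Hence
$n\ge4$, $X$ is layered, and Lemma~\ref{le:layered} applies to $G$.

Choose $v\in X_0$ and $\sigma\in G$ with $v\to v\sigma$. Let $\rho\in K$ be the two-step rotation of
$C_0$ which takes $v\sigma$ to the other out-neighbour of $v$. It has order $n$, so
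$\rho^\sigma=\rho^r$ for some $r\in\ZZ_n^*$. Since $n$ is even, antipodal vertices of $C_i$ lie in
the same layer. A reflection thus has fixed vertices in exactly one of any two consecutive layers.
It follows that $m$ is even and that no reflection commutes with $\sigma$. So the element
$\sigma^m$ of $K$ equals $\rho^t$ for some $t$, whence $r^m=1$ and $rt=t$.

Put $u_i^j=v\sigma^i\rho^j$. Then $u_{i+m}^j=u_i^{j+t}$, and applying $\sigma^i\rho^j$ to
$v\to v\sigma$ and $v\to v\sigma\rho$ shows that the out-neighbours of $u_i^j$ are $u_{i+1}^j$ and
$u_{i+1}^{j+r^i}$. Finally, $\tau_v$ inverts $\rho$, so $u_i^j\tau_v=u_i^{c_i-j}$ for some $c_i$ with
$c_0=0$. Comparing out-neighbours gives $\{c_{i+1},c_{i+1}-r^i\}=\{c_i,c_i+r^i\}$, and so
$c_{i+1}=c_i+r^i$ because $2r^i\ne0$. Since $\tau_v$ maps $u_m^0=u_0^t$ to $u_0^{-t}=u_m^{-2t}$, we get
$1+r+\cdots+r^{m-1}=c_m=-2t$.
\end{proof}

\begin{proposition}\label{pro:iso}
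Let $(m,n;r,t)$ be admissible and let $S=r+r^3+\cdots+r^{m-1}$. Then $(m,n;r^{-1},t)$ and
$(m,n;-r,t+S)$ are admissible, and $\X_e(m,n;r,t)$ is isomorphic to
\begin{itemize}
\item[(a)] $\X_e(m,n;r^{-1},t)$, by a map which reverses the orientation and preserves the colours;
\item[(b)] $\X_e(m,n;-r,t+S)$, by a map which preserves the orientation and changes the colours of
exactly the edges of the cycles $C_i$ with $i$ odd.
\end{itemize}
\end{proposition}

\begin{proof}
Admissibility is clear in (a). In (b) it follows from $S(1+r)=-2t=-t(1+r)$ and
$\sum_{i=0}^{m-1}(-r)^i=-2t-2S$. Write $v_i^j$ for the vertices of the second graph, and let
$\delta\in\{0,1\}$.

For (a), send $u_i^j$ to $v_{-i}^{-rj}$. This is well defined since $rt=t$. The edge
$u_i^j\to u_{i+1}^{j+\delta r^i}$ goes to the edge $v_{-i}^{-rj}\leftarrow v_{-i-1}^{-rj-\delta r^{i+1}}$,
which has the same colour.

For (b), send $u_i^j$ to $v_i^{j-d_i}$, where $d_0=0$ and $d_{i+1}-d_i$ is $0$ for even $i$ and $r^i$
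for odd $i$. This is well defined since $d_{i+m}=d_i+S$. A step $\delta r^i$ in the upper index
becomes $\delta(-r)^i$ for even $i$ and $(1-\delta)(-r)^i$ for odd $i$.
\end{proof}

\begin{corollary}\label{cor:r2}
If $(m,n;r,t)$ is admissible and $r^2=\pm1$, then $\X_e(m,n;r,t)$ is arc-transitive.
\end{corollary}

\begin{proof}
It suffices to find an automorphism reversing the orientation. If $r^2=1$, the map (a) is one. If
$r^2=-1$, then $4\mid m$, so $S=0$, and $-r=r^{-1}$. The maps (a) and (b) then have the same target,
and we compose one with the inverse of the other.
\end{proof}

\section{Notation and preliminary results}\label{sec:prelim}

In this section and the next two, $X=\X_e(m,n;r,t)$ has admissible parameters with $r^2\ne\pm1$,
$A=\Aut X$, and $H$, $K$, $\rho$, $\tau$, $\tau_v$ are as above. For even $n\le12$ all units of
$\ZZ_n$ have square $\pm1$, so $n\ge14$. Moreover,
\begin{equation}\label{eq:2r}
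 2(1+r)\ne0,
\end{equation}
since $r-1$ is even and $(r-1)(r+1)\ne0$.

A $2$-path is an {\em anchor} if its edges both point towards its centre or both point away from
it. It is a {\em glide} if its edges have the same colour, and a {\em zigzag} otherwise. At each
vertex the two anchors, the two glides and the two zigzags give the three ways of pairing the four
edges. The group $H$ preserves the three types and is vertex-transitive. Hence, if $H\le G\le A$
and $G_v$ fixes one of the three pairings at a vertex $v$, then $G$ preserves the set of all
$2$-paths of that type.

\begin{lemma}\label{le:rigid}
If $g\in A$ preserves the set of anchors, or normalizes $K$, then $g\in H$.
\end{lemma}

\begin{proof}
The layers are the nonempty intersections of two distinct alternating cycles, and they are also the
orbits of $K$. So in both cases $g$ permutes the layers, and hence preserves or reverses the
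orientation. Suppose that it reverses it. Multiplying by an element of $H$, we may assume that $g$
fixes $u_0^0$, so that it swaps $C_0$ and $C_{-1}$. Successive vertices of $X_0$ have upper indices
differing by $\pm1$ along $C_0$ and by $\pm r^{-1}$ along $C_{-1}$. As $g$ maps $C_0$ to $C_{-1}$, it
multiplies the upper indices in $X_0$ by $r^{-1}$ or by $-r^{-1}$. As it also maps $C_{-1}$ to $C_0$,
we get $r^{-2}=\pm1$, a contradiction.
\end{proof}

We describe a walk by its initial vertex and a word in $a^{\pm1},b^{\pm1}$. The letters give the
colours of the edges, and the exponent $-1$ marks a step against the orientation. The walk from
$u_0^0$ with word $w$ ends at $u_\ell^d$. Here $\ell$ is the exponent sum of $w$, and each letter
$b^{\pm1}$ taking the walk between lower indices $i$ and $i+1$ contributes $\pm r^i$ to $d$. The walk
is therefore closed if and only if
\begin{equation}\label{eq:closed}
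 \ell=qm\quad\mbox{and}\quad d+qt=0\quad\mbox{for some } q\in\ZZ.
\end{equation}
In that case $w$ gives a closed walk from every vertex, and we say that $w$ is {\em closed}. Closed
words remain closed under cyclic shifts, under inversion and (by applying $\tau$) under swapping
$a$ and $b$. By Proposition~\ref{pro:iso}(a), a closed word written backwards is closed in
$\X_e(m,n;r^{-1},t)$.

The word
\begin{equation}\label{eq:generic}
 a^2\,b^{-1}a^{-1}\,b^2\,a^{-1}b^{-1}
\end{equation}
has $\ell=0$ and $d=-r+1+r-1=0$, so it is always closed. The corresponding walks are the
{\em generic} $8$-cycles. In particular $X$ has girth at most $8$.

We shall use the following standard facts. Recall that an {\em $s$-arc} is a walk $(x_0,\dots,x_s)$
without backtracking, and that its {\em successors} are the $s$-arcs $(x_1,\dots,x_{s+1})$.

\begin{proposition}\label{pro:facts}
Let $Y$ be a connected regular graph of valency at least $3$.
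\begin{itemize}
\item[(a)] {\rm(Tutte; see \cite[Section~4.1]{GR01})} If $Y$ is $s$-arc-transitive, then its girth is
at least $2s-2$. If equality holds, then $Y$ is bipartite of diameter $s-1$.
\item[(b)] {\rm\cite[Section~4.2]{GR01}} Every $s$-arc of $Y$ can be reached from every other by
repeatedly passing to a successor.
\item[(c)] {\rm\cite[Theorem~6.1.3]{G80}} The Fitting subgroup of a finite solvable group contains its
own centralizer.
\end{itemize}
\end{proposition}

\section{The $2$-arc-transitive case}\label{sec:2at}

We show here that $X$ is not $2$-arc-transitive. Fix an edge $uv$, let $E$ be its setwise stabilizer
in $A$, and let $A_{uv}=A_u\cap A_v$. For a vertex $x$, let $W_x$ be the kernel of the action of $A_x$
on the neighbourhood $N(x)$. As usual, $O_p(G)$ denotes the largest normal $p$-subgroup of $G$.

\begin{lemma}\label{le:kernel}
If $X$ is $2$-arc-transitive, then $W_v$ is isomorphic to $1$, $\ZZ_3$ or $\Sym(3)$, and
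$W_u\cap W_v=1$.
\end{lemma}

\begin{proof}
Assume that $W_v\ne1$, and put $L=W_u\cap W_v$. By connectedness $A=\la A_v,E\ra$, so a subgroup of
$A_v$ normalized by both $A_v$ and $E$ is trivial.

Let $p$ be a prime with $O_p(W_v)\ne1$. This group is normal in $A_v$, and the kernel of its action
on $N(u)$ is $O_p(W_v)\cap L=O_p(L)$, which is normalized by $E$. So it acts nontrivially on the three
vertices of $N(u)\setminus\{v\}$. Being normal in the transitive group $A_{uv}$, it is transitive on
them, and so $p=3$. Now $A_v$ is solvable: the pointwise stabilizers of the balls around $v$ form a
normal series whose factors embed in direct powers of $\Sym(4)$. Hence the Fitting subgroup of $W_v$
is $P=O_3(W_v)\ne1$, and $P\cap W_u=O_3(L)$ has index $3$ in $P$.

If $|P|=3$, then $W_v\cong\ZZ_3$ or $\Sym(3)$ by Proposition~\ref{pro:facts}(c). The normal subgroup
$L$ does not contain $P$, so it is trivial, as required. It remains to exclude larger $P$.

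Suppose that $|P|=9$. The subgroup $P\cap W_u$ of order $3$ is normalized by $E$, and hence not by
$A_v$. Its normalizer in $A_v$ is therefore the maximal subgroup $A_{uv}$. So the four subgroups
$P\cap W_x$, $x\in N(v)$, are distinct. Thus $P\cong\ZZ_3^2$, and these are all of its subgroups of
order $3$. The involution $\tau_v$ has an eigenvector in $P$, so it normalizes one of them and fixes a
neighbour of $v$. This is impossible.

Suppose that $|P|\ge27$, so that $81$ divides $|A_{uv}|$. Let $s$ be the largest integer for which
$X$ is $s$-arc-transitive. If $s\le4$, then the stabilizer of an $s$-arc beginning with $(u,v)$ has
index $3^{s-1}\le27$ in $A_{uv}$, and so contains an element of order $3$. By
Proposition~\ref{pro:facts}(b) this element fixes some $s$-arc without fixing all three of its
successors. It then permutes them cyclically, and $X$ is $(s+1)$-arc-transitive, a contradiction.
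Hence $s\ge5$. By Proposition~\ref{pro:facts}(a), $X$ is bipartite of girth $8$ and diameter $4$, and so
$mn=1+4+12+36+27=80$. As $n\ge14$, we have $m=4$, $n=20$ and $r^2=9$. Then \eqref{eq:par} gives
$2t=-10(1+r)=0$. By \eqref{eq:closed}, the word $a^4$ is closed if $t=0$, and $baba$ is closed if
$t=10$. This contradicts the girth being $8$.
\end{proof}

\begin{lemma}\label{le:not2at}
The graph $X$ is not $2$-arc-transitive.
\end{lemma}

\begin{proof}
Suppose that it is, so that $A_v$ induces $\Alt(4)$ or $\Sym(4)$ on $N(v)$. Let $T_x$ be the conjugacy
class of $\tau_x$ in $A_x$. The group $E$, of order $|A_v|/2$, acts on the set of pairs
$\{\alpha,\beta\}$ with $\alpha\in T_u$ and $\beta\in T_v$. An element fixing the pair
$\{\tau_u,\tau_v\}$ normalizes $\la\tau_u,\tau_v\ra=K$, and so lies in $H$ by Lemma~\ref{le:rigid}. But
$H$ is regular on edges. Consequently
\begin{equation}\label{eq:count}
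 \mbox{at least $|A_v|/2$ of the $|T_v|^2$ pairs have trivial stabilizer in $E$.}
\end{equation}
Let $Z_x$ be the centralizer of $W_x$ in $A_x$. The groups $W_u$ and $W_v$ are normal in $A_{uv}$ and
meet trivially, so $W_u\le Z_v$ and $W_v\le Z_u$.

Suppose first that $W_v\cong\Sym(3)$. This group has trivial centre and no outer automorphisms, so
$A_v=W_v\times Z_v$. The factor $Z_v$ is faithful on $N(v)$ and contains $W_u$, so $Z_v\cong\Sym(4)$
and $|A_v|/2=72$. Write $\tau_v=wz$, where $w\in W_v$, $w^2=1$, and $z\in Z_v$ is a double
transposition. By \eqref{eq:count} we have $w\ne1$. Thus $T_v$ consists of the nine products of an
involution of $W_v$ with a double transposition of $Z_v$, and similarly for $T_u$. Each $\beta\in T_v$
commutes with an involution $w'\in W_v\le E$. Since $w'\in Z_u$, it commutes with $W_u$ and with some
double transposition of $Z_u$, and hence with at least three elements of $T_u$. So at least $27$ of
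the $81$ pairs have nontrivial stabilizer. This leaves at most $54$, contrary to \eqref{eq:count}.

Hence $|W_v|\in\{1,3\}$. Now $Z_v$ contains $W_v$ and has index at most $2$ in $A_v$, so it contains
the preimage of the Klein four-group on $N(v)$. This preimage is thus $W_v\times\ZZ_2^2$, which has
just three involutions. So $|T_v|=3$, and \eqref{eq:count} gives $|A_v|\le18$. Therefore
$A_v\cong\Alt(4)$.

It follows that $|A:H|=6$, and by Lemma~\ref{le:rigid} the group $K$ has exactly six conjugates. Each
reflection $\tau_x$ commutes with an element of $A_x\setminus H$, and so lies in one of the five
conjugates other than $K$. As there are $n\ge14$ reflections, some $K^g$ with $g\notin H$ contains three
of them. The cyclic group $R=\la\rho\ra\cap K^g$ then has order at least $3$, so it lies in the rotation
subgroup $\la\rho\ra^g$ of $K^g$. The same is true of $R^g$, and hence $R^g=R$. Thus the normalizer $G$
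of $R$ in $A$ properly contains $H$. By Lemma~\ref{le:rigid}, $G_v$ does not fix the pairing given by
the anchors, so it contains an element of order $3$ as well as $\tau_v$. Hence $G_v\cong\Alt(4)$, and
$\tau_v$ lies in the derived subgroup of $G$. Since $\Aut R$ is abelian, $\tau_v$ centralizes $R$. But
$\tau_v$ inverts $R$ and $|R|\ge3$, a contradiction.
\end{proof}

\section{The case of an invariant colouring}\label{sec:colour}

We call an admissible quadruple $(m,n;r,t)$ {\em special} if
\[ m=6,\qquad n=7k \mbox{ with } 7\nmid k,\qquad r\equiv2\pmod 7,\qquad r\equiv-1\pmod k,\qquad t=0. \]

\begin{lemma}\label{le:colour}
If $A\ne H$ and $A$ preserves the set of glides, then $(m,n;r,t)$ or $(m,n;r^{-1},t)$ is special.
\end{lemma}

\begin{proof}
By connectedness every automorphism preserves both colours or swaps them. Multiplying by $\tau$ if
necessary, we may choose $g\in A\setminus H$ which preserves them. For an edge $f$, put $\eps(f)=1$ if
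$g$ preserves the orientation of $f$, and $\eps(f)=-1$ otherwise. The two edges of a glide have the
same sign. For a vertex $x$, let $\pi(x)$ be the product of the sign of the $a$-edges at $x$ and the
sign of the $b$-edges at $x$. The $2$-paths which $g$ maps to anchors are then the anchors with centre
in $\pi^{-1}(1)$ and the zigzags with centre in $\pi^{-1}(-1)$. We claim that
\begin{equation}\label{eq:inv}
 \mbox{if $\pi$ is invariant under $h\in H$, then so is $\eps$.}
\end{equation}
Indeed, $h$ then permutes the $2$-paths just described, so $g^{-1}hg$ preserves the set of anchors. By
Lemma~\ref{le:rigid} it preserves the orientation. As it maps $fg$ to $fhg$, we get $\eps(fh)=\eps(f)$.

In particular, $\pi$ is not constant. Otherwise $\eps$ would be constant by \eqref{eq:inv}, so $\pi=1$
and $g\in H$ by Lemma~\ref{le:rigid}.

Consider the generic $8$-cycle starting at $u_i^j$. Let $\eps_1,\dots,\eps_6$ be the signs of its six
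monochromatic segments, in the order given by \eqref{eq:generic}. Its image under $g$ has the closed
word
\begin{equation}\label{eq:image}
 a^{2\eps_1}\,b^{-\eps_2}a^{-\eps_3}\,b^{2\eps_4}\,a^{-\eps_5}b^{-\eps_6}.
\end{equation}
The generic cycle has two zigzags, with centres
\[ y=u_{i+1}^{j-r^{i+1}}\qquad\mbox{and}\qquad y'=u_{i+1}^{j+r^i}=y\rho^{r^i(1+r)}, \]
and $\pi(y)=\eps_2\eps_3$, $\pi(y')=\eps_5\eps_6$. The first zigzag consists of the outgoing $b$-edge
and the incoming $a$-edge at $y$. The second consists of the outgoing $a$-edge and the incoming
$b$-edge at $y'$. So every zigzag of $X$ lies on a generic $8$-cycle.

\medskip
{\sc Case 1:} $\pi(y)=\pi(y')$ on every generic $8$-cycle. We show that this cannot happen. Every
vertex occurs as $y$, and $r$ is a unit, so $\pi$ is invariant under $\la\rho^{1+r}\ra$. By
\eqref{eq:inv} so is $\eps$. Hence $\eps_6=\eps_2$ and $\eps_5=\eps_3$ on every generic $8$-cycle.

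Since $\pi$ is not constant, some vertex with $\pi=-1$ has a neighbour with $\pi=1$. Take a zigzag
centred at the former and containing the latter, and a generic $8$-cycle through this zigzag. On this
cycle $\eps_3=-\eps_2$, and either $\eps_1=\eps_2$ or $\eps_4=\eps_3$. Shifting \eqref{eq:image} by four
steps and swapping $a$ and $b$ turns the second alternative into the first. After inverting and
shifting if necessary, we find that one of the two words
\[ a^2\,b^{-1}a\,b^{-2}\,a\,b^{-1},\qquad\qquad a^2\,b^{-1}a\,b^{2}\,a\,b^{-1} \]
is closed. The first has $\ell=0$ and $d=-2(1+r)$, so it is not closed, by \eqref{eq:2r}. The second has
$\ell=4$ and $d=-r+r^2+r^3-r^4$. It follows that $m=4$ and
\[ t=1+r-r^2-r^3=(1+r)(1-r^2). \]
Adding $-2t=1+r+r^2+r^3$ gives $-t=2(1+r)$. Multiplying by $1-r$ gives $2(1-r^2)=0$. As $1+r$ is even,
$t=(1+r)(1-r^2)=0$. So $2(1+r)=0$, which contradicts \eqref{eq:2r}.

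\medskip
{\sc Case 2:} $\eps_2\eps_3\ne\eps_5\eps_6$ on some generic $8$-cycle. The exponent sum of
\eqref{eq:image} is then $\pm2$ or $\pm6$. It is divisible by $m\ge4$, so $m=6$ and the sum is $\pm6$.
After inverting and shifting if necessary, we have a closed word $a^2b^{f_1}a^{f_2}b^2a^{f_3}b^{f_4}$ in
which one $f_i$ is $-1$ and the other three are $1$. Shifting by four steps and swapping $a$ and $b$
replaces $(f_1,f_2,f_3,f_4)$ by $(f_3,f_4,f_1,f_2)$. Writing the word backwards and shifting replaces it
by $(f_4,f_3,f_2,f_1)$. So, possibly after replacing $r$ by $r^{-1}$, we may assume that
\[ a^2\,b^{-1}a\,b^2\,a\,b \]
is closed. By \eqref{eq:closed} this says that $t=r-r^2-r^3-r^5$. Using \eqref{eq:par}, we obtain
\[ 0=(1+r+\cdots+r^5)+t+rt=2r+r^2-r^3, \]
and so $r^2=r+2$. Hence $r^3=3r+2$, $r^5=11r+10$ and $r^6=21r+22$, which give
\[ t=-14(r+1)\qquad\mbox{and}\qquad 21(r+1)=0. \]
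Since $r(r+1)=2(r+1)$, we have $t=rt=2t$. Thus $t=0$ and $7(r+1)=0$. As $r\ne-1$, the element $r+1$ has
additive order $7$, so $n=7k$ and $r\equiv-1\pmod k$. Now $(r-2)(r+1)=0$ forces $r\equiv2\pmod 7$.
Finally $7\nmid k$, because $k$ divides $r+1$ and $7$ does not. So the parameters are special.
\end{proof}

\begin{lemma}\label{le:fano}
If $(m,n;r,t)$ is special, then $\X_e(m,n;r,t)$ is arc-transitive.
\end{lemma}

\begin{proof}
Take the Fano plane with point set $\ZZ_7$ and lines $L_c=\{c+1,c+2,c+4\}$, $c\in\ZZ_7$. A {\em flag}
is an incident point-line pair. Since $t=0$, the vertices $u_i^j$ are indexed by $\ZZ_6\times\ZZ_{7k}$.
By the Chinese remainder theorem we may identify $u_i^j$ with the pair $(F,z)$, where
\[ F=(j\bmod 7,\ L_{j-2^i})\ \mbox{ is a flag}\qquad\mbox{and}\qquad
   z=(i\bmod 2,\ j\bmod k)\in\ZZ_2\times\ZZ_k. \]
Define permutations of $\ZZ_2\times\ZZ_k$ by $(i,j)\alpha=(i+1,j)$ and $(i,j)\beta=(i+1,j+(-1)^i)$.
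The $a$-neighbours $u_{i\pm1}^j$ of $(F,z)$ are the pairs $(F',z\alpha)$, where $F'$ is one of the two
other flags with the same point as $F$. The $b$-neighbours $u_{i+1}^{j+r^i}$ and $u_{i-1}^{j-r^{i-1}}$
are the pairs $(F',z\beta)$, where $F'$ is one of the two other flags with the same line as $F$.

Thus every collineation of the plane, acting on the first coordinate, is an automorphism of the graph.
Some collineation fixes the flag $F$ and swaps the other two lines through its point. It fixes $(F,z)$
and swaps its two $a$-neighbours, which are an in-neighbour and an out-neighbour. It therefore fuses the
two orbits of $H$ on arcs.
\end{proof}

\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

We first restate condition (ii). Let $(m,n;r,t)$ be admissible, let $S=r+r^3+\cdots+r^{m-1}$, and call
\[ (r,t),\qquad (r^{-1},t),\qquad (-r,t+S),\qquad (-r^{-1},t+S) \]
the {\em associated pairs}. Replacing $r$ by $r^{-1}$ preserves $S$, and replacing $r$ by $-r$ negates
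it. So the two substitutions of Proposition~\ref{pro:iso} permute the associated pairs, and all four
pairs define isomorphic graphs.

\begin{lemma}\label{le:ii}
An admissible quadruple $(m,n;r,t)$ satisfies condition (ii) of Theorem~\ref{the:main} if and only if
$(m,n;r_0,t_0)$ is special for some associated pair $(r_0,t_0)$.
\end{lemma}

\begin{proof}
Both conditions require $m=6$ and $n=7k$ with $k$ even and $7\nmid k$, so assume this. The four
displayed conditions in (ii) say that the associated pair $(r',t')$ is congruent to $(-2,0)$ modulo $7$
and to $(1,-3)$ modulo $k$. If some associated pair satisfies these congruences, then $r'$ is a root of
$2-x-x^2=(1-x)(2+x)$. The elements $-r'$, $r'^{-1}$, $-r'^{-1}$ are then $2$, $3$, $4$ modulo $7$, and so
are not roots. Hence (ii) holds if and only if some associated pair satisfies these congruences. The
involutory substitution $(r',t')\mapsto(-r',t'+r'+r'^3+r'^5)$ takes $(-2,0)$ to $(2,0)$ modulo $7$, and
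$(1,-3)$ to $(-1,0)$ modulo $k$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
Let $X$ be a tightly attached half-arc-transitive graph of valency $4$ and even radius $n$. By
Proposition~\ref{pro:form}, $X\cong\X_e(m,n;r,t)$ with admissible parameters. Since $X$ is not
arc-transitive, Corollary~\ref{cor:r2} rules out (i), and Lemmas~\ref{le:fano} and~\ref{le:ii} rule out
(ii).

Conversely, let $X=\X_e(m,n;r,t)$ be as in the theorem, with neither (i) nor (ii) holding. As (i) fails,
$n\ge4$ and the parameters are admissible. We claim that $A=\Aut X$ equals $H$. If a vertex stabilizer
$A_v$ permuted the three pairings at $v$ transitively, then the group it induces on $N(v)$ would contain
a $3$-cycle as well as the double transposition $\tau_v$. It would then contain $\Alt(4)$, contrary to
Lemma~\ref{le:not2at}. So $A_v$ fixes a pairing, and $A$ preserves the set of anchors, of glides or of
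zigzags.

In the first case $A=H$ by Lemma~\ref{le:rigid}. The isomorphism of Proposition~\ref{pro:iso}(b)
preserves the orientation and interchanges glides and zigzags. So in the other two cases we may pass to
an associated pair and assume that $A$ preserves the set of glides. If $A\ne H$, then
Lemmas~\ref{le:colour} and~\ref{le:ii} show that (ii) holds, a contradiction. This proves the claim.

Thus $X$ is half-arc-transitive, and its alternating cycles are the cycles $C_i$. They have length $2n$,
and two of them which meet do so in a layer of $n$ vertices. Hence $X$ is tightly attached of radius $n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{G73} A.~Gardiner, Arc transitivity in graphs, {\em Quart. J. Math. Oxford Ser. (2)} {\bf 24}
(1973), 399--407.

\bibitem{GR01} C.~Godsil and G.~Royle, {\em Algebraic Graph Theory}, Springer, New York, 2001.

\bibitem{G80} D.~Gorenstein, {\em Finite Groups}, 2nd ed., Chelsea, New York, 1980.

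\bibitem{HKMM16} A.~Hujdurovi\'c, K.~Kutnar, D.~W.~Morris and J.~Morris, On colour-preserving
automorphisms of Cayley graphs, {\em Ars Math. Contemp.} {\bf 11} (2016), 189--213; arXiv:1411.6732.

\bibitem{M98} D.~Maru\v si\v c, Half-transitive group actions on finite graphs of valency $4$,
{\em J. Combin. Theory Ser. B} {\bf 73} (1998), 41--76.

\bibitem{MP99} D.~Maru\v si\v c and C.~E.~Praeger, Tetravalent graphs admitting half-transitive group
actions: alternating cycles, {\em J. Combin. Theory Ser. B} {\bf 75} (1999), 188--205.

\bibitem{MMV17} L.~Morgan, J.~Morris and G.~Verret, Characterising CCA Sylow cyclic groups whose order
is not divisible by four, arXiv:1702.06651.

\bibitem{P09} P.~Poto\v cnik, A list of $4$-valent $2$-arc-transitive graphs and finite faithful amalgams
of index $(4,2)$, {\em European J. Combin.} {\bf 30} (2009), 1323--1336.

\bibitem{RS19} A.~Ramos Rivera and P.~\v Sparl, New structural results on tetravalent half-arc-transitive
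graphs, {\em J. Combin. Theory Ser. B} {\bf 135} (2019), 256--278; arXiv:1801.08782.

\bibitem{S08} P.~\v Sparl, A classification of tightly attached half-arc-transitive graphs of valency $4$,
{\em J. Combin. Theory Ser. B} {\bf 98} (2008), 1076--1108; arXiv:math/0606766.

\bibitem{W04} S.~Wilson, Semi-transitive graphs, {\em J. Graph Theory} {\bf 45} (2004), 1--27.

\end{thebibliography}

\end{document}
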